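\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fD}{\mathfrak D}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\Fi}{F_\infty}
\newcommand{\G}{\Gamma}

\begin{document}

\title[Closed paths and component groups]{Closed paths and component groups of\\ Drinfeld modular Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

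\subjclass[2020]{11G18, 05C25, 05C30}
\keywords{Component group; Drinfeld modular curve; Spanning tree; Ihara--Bass formula.}

\begin{abstract}
Let $\fp$ be a prime of degree $d$ in $\F_q[T]$, and let $\Phi$ be the component group at infinity
of the Drinfeld modular Jacobian $J_0(\fp)$. Papikian proved that $\ln|\Phi|\sim c(q)q^d$, using the
Ramanujan--Petersson bound and the equidistribution of Hecke eigenvalues. We give a short proof in which
these are replaced by a determinant identity and a count of fixed points on the projective line.
The proof gives $c(q)$ in closed form and shows that the error is $O(d^2\ln q)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a prime power $q$, and write $A=\F_q[T]$ and $F=\F_q(T)$. Let $\infty$ be the place of $F$ with
valuation $-\deg$, let $\Fi=\F_q(\!(1/T)\!)$ be the completion, and put $\cO_\infty=\F_q[\![1/T]\!]$.
Throughout, $\fp\lhd A$ is a prime ideal of degree $d$ and norm $|\fp|=q^d$. The matrices in $\GL_2(A)$
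which are upper triangular modulo $\fp$ form the group $\G_0(\fp)$. Attached to this group is the
Drinfeld modular curve $X_0(\fp)$ over $F$; cf.\ \cite{GR}. Its genus is zero for $d\leq 2$, so we
assume $d\geq 3$.

Let $J_0(\fp)$ be the Jacobian of $X_0(\fp)$. It has bad reduction at $\fp$ and $\infty$, and we write
$\Phi_{J_0(\fp),\infty}$ for the component group of its N\'eron model at the second of these places.
The main theorem of Papikian's paper \cite{Papikian} states that
\begin{equation}\label{eqPapikian}
\ln\left|\Phi_{J_0(\fp),\infty}\right|\sim c(q)|\fp|\qquad (d\to\infty),
\end{equation}
for an explicit constant $c(q)>0$, given there by an integral, which satisfies
\begin{equation}\label{eqConstant}
c(q)=\frac{2\ln\left(q+\frac12\right)}{(q-1)^2(q+1)}+O(q^{-5}\ln q).
\end{equation}
Our purpose is to give an elementary proof of this theorem. The argument also yields an error term.

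\begin{notn}
We write $f=O(g)$ if $|f|\leq Cg$ for an absolute constant $C$; in particular, $C$ does not depend on $q$.
We put
$$
C_q=\ln q-\frac{q-1}{2}\ln\left(1-q^{-2}\right).
$$
\end{notn}

\begin{thm}\label{thmMain}
For every prime $\fp\lhd A$ of degree $d\geq 3$,
$$
\ln\left|\Phi_{J_0(\fp),\infty}\right|=c(q)|\fp|+O(d^2\ln q),
\qquad\text{where}\quad c(q)=\frac{2C_q}{(q-1)^2(q+1)}.
$$
The constant $c(q)$ is positive, and \eqref{eqPapikian} and \eqref{eqConstant} hold.
\end{thm}

For example, $C_2=\ln(4/\sqrt3)\approx 0.837$ and $C_3=\ln(27/8)\approx 1.216$, in agreement with the
numerical values in \cite[Table 1]{Papikian}.

The proof in \cite{Papikian}, which is the only earlier one we know of, expresses
$|\Phi_{J_0(\fp),\infty}|$ through the Laplace eigenvalues of a finite part of the quotient of the
Bruhat--Tits tree by $\G_0(\fp)$. These are compared with the spectrum of the whole quotient, and then
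controlled by three results on automorphic forms: the Ramanujan--Petersson bound of Drinfeld, the
dimension formula of Harder, Li and Weisinger, and the equidistribution theorem of Nagoshi.

We start from essentially the same finite graph, but we do not study its spectrum. There are two steps.
The first (Theorem \ref{thmTrees}) estimates the number of spanning trees of a nearly $(q+1)$-regular
graph by evaluating the Ihara--Bass identity at a single point just below $1/q$. The constant $C_q$ is read
off from the elementary factors of the identity, and the error is governed by an upper bound on the
number of closed paths. The second step (Lemma \ref{lemPaths}) supplies this bound. It rests on two
observations: a non-trivial M\"obius transformation has at most two fixed points, and a non-zero element
of $\fp$ has degree at least $d$. The results we quote are the matrix-tree theorem, the fundamental domain of
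$\GL_2(A)$ on the tree, and the description of $\Phi_{J_0(\fp),\infty}$ by the cycle pairing. All three
predate \cite{Papikian}, and none of them is an estimate.

\begin{rem}
The constant $C_q$ was found by McKay \cite{McKay} as the growth rate of the number of spanning trees in
$(q+1)$-regular graphs with few short cycles, and Theorem \ref{thmTrees} is a variant of his result.
Lyons \cite[\S3]{Lyons} showed that it is enough for the graphs to converge locally to the regular tree.
His theorem offers another route to \eqref{eqPapikian}. That route needs, besides a proof of local
convergence, uniform bounds on return probabilities of random walks and an evaluation of the limit, and
it gives no error term. The count of closed paths by fixed points on a projective line was used by Golubev
and Kamber for Schreier graphs \cite[Thm.\ 2.1]{GK}, and Lemma \ref{lemKernel}(ii) is the familiar
argument for the large girth of congruence quotients, which goes back to Margulis \cite{Margulis}.
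\end{rem}

\section{Preliminaries}

\subsection{Graphs and spanning trees}\label{ssGraphs}
We follow the conventions of \cite{Serre}. An oriented edge $e\in E(G)$ of a graph $G$ has an origin
$o(e)$, a terminus $t(e)$ and an inverse $\bar e$, and $E(G)^+$ contains one edge from each pair
$\{e,\bar e\}$. Our graphs are connected and have no loops, but they may have multiple edges.
A path $(e_1,\dots,e_k)$ is \textit{reduced} if $e_{j+1}\neq\bar e_j$ for $1\leq j<k$, and \textit{closed}
if $t(e_k)=o(e_1)$.

Let $G$ be finite, with $n=|V(G)|$ and $m=|E(G)^+|$. Denote by $\tau(G)$ the number of its spanning trees,
and by $N_k(G)$ the number of its closed reduced paths of length $k$. Let $\delta$ be the adjacency
matrix, $D$ the diagonal matrix of the degrees $\deg(v)$, and $\Delta=D-\delta$ the Laplacian.
For $S\subset V(G)$, let $\Delta_S$ be $\Delta$ with the rows and columns in $S$ deleted.

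\begin{thm}[Matrix-tree theorem]\label{thmKirchhoff}
For $S\neq\emptyset$, $\det\Delta_S$ is the number of spanning forests of $G$ having exactly one
vertex of $S$ in each component.
\end{thm}
\begin{proof}
See \cite[\S13.2]{GodsilRoyle} for $|S|=1$. In general, identify $S$ to a single vertex and discard the loops.
\end{proof}

Let $W$ be the matrix indexed by $E(G)$ with $W_{e,f}=1$ if $(e,f)$ is a reduced path, and $W_{e,f}=0$
otherwise. We include the standard proof of the following identity of Ihara and Bass
\cite{Ihara}, \cite{Bass}.

\begin{lem}\label{lemIhara}
For $0<u<1$,
$$
\det(I-uW)=(1-u^2)^{m-n}\det\left((1-u^2)I-u\delta+u^2D\right).
$$
\end{lem}
\begin{proof}
Let $P$, $Q$, $R$ be the matrices whose row $e$ has a single non-zero entry $1$, in column $t(e)$,
$o(e)$, $\bar e$, respectively. Then $W=PQ^t-R$, $Q^tP=\delta$ and $Q^tRP=D$. Moreover,
$\det(I+uR)=(1-u^2)^m$ and $(I+uR)^{-1}=(I-uR)/(1-u^2)$. Using $\det(I-XY)=\det(I-YX)$, we get
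$$
\det(I+uR-uPQ^t)=(1-u^2)^m\det\left(I-\frac{u}{1-u^2}\,Q^t(I-uR)P\right),
$$
which is the claim.
\end{proof}

Suppose the edges of a graph $G$ have positive integer weights $w(e)=w(\bar e)$. The \textit{cycle pairing} on
$H_1(G,\Z)$ is $(\varphi,\psi)=\sum_{e\in E(G)^+}w(e)\varphi(e)\psi(e)$. When $H_1(G,\Z)$ has finite rank,
we write $\fD_{G,w}$ for the Gram determinant of a $\Z$-basis. The next lemma is also classical.

\begin{lem}\label{lemDisc}
If $G$ is finite, then $\tau(G)\leq\fD_{G,w}\leq\tau(G)\prod_{e\in E(G)^+}w(e)$.
\end{lem}
\begin{proof}
Write a basis of $H_1(G,\Z)$ as the rows of a matrix $Z$. By the Cauchy--Binet formula,
$\fD_{G,w}=\sum_B\det(Z_B)^2\prod_{e\in B}w(e)$, where $B\subset E(G)^+$ runs over the sets of $m-n+1$
columns. If the other $n-1$ edges form a spanning tree, then its fundamental cycles are a basis of
$H_1(G,\Z)$, so $\det Z_B=\pm1$. If not, they support a non-zero cycle, so $\det Z_B=0$.
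\end{proof}

\subsection{The Bruhat--Tits tree}
The vertices of the Bruhat--Tits tree $\sT$ are the homothety classes of $\cO_\infty$-lattices in $\Fi^2$.
The tree is $(q+1)$-regular, so a sphere of radius $k$ has at most $2q^k$ vertices. The group
$\G:=\GL_2(A)/\F_q^\times$ acts on $\sT$ without inversions and preserves the distance $\rho$.
For $i\geq 0$, let $v_i$ be the class of $T^i\cO_\infty\oplus\cO_\infty$. If $\gamma=(\gamma_{jl})\in\GL_2(A)$,
then
\begin{equation}\label{eqDist}
\rho(v_i,\gamma v_i)=2\max\left(\deg\gamma_{11},\ \deg\gamma_{12}-i,\ \deg\gamma_{21}+i,\ \deg\gamma_{22}\right).
\end{equation}
Indeed, this maximum $s$ is the largest degree of an entry of $\diag(T^{-i},1)\,\gamma\,\diag(T^i,1)$.
That matrix has unit determinant, so its elementary divisors are $T^s$ and $T^{-s}$;
cf.\ \cite[\S II.1.1]{Serre}.

\begin{thm}\label{thmNagao}
The half-line $v_0,v_1,v_2,\dots$ maps isomorphically onto $\G\bs\sT$. The stabilizer $G_i$ of $v_i$ in
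$\G$ is $\PGL_2(\F_q)$ for $i=0$, and for $i\geq1$ it consists of the transformations $z\mapsto az+b$
with $a\in\F_q^\times$, $b\in A$, $\deg b\leq i$.
\end{thm}
\begin{proof}
See \cite[\S II.1.6]{Serre}.
\end{proof}

Thus $|G_0|=q(q^2-1)$, and $|G_i|=(q-1)q^{i+1}$ for $i\geq 1$.

\subsection{The component group}
Let $\G'$ be the image of $\G_0(\fp)$ in $\G$. The \textit{weight} $w$ of a vertex or an edge of
$\G'\bs\sT$ is the order of the stabilizer in $\G'$ of any of its lifts to $\sT$.

\begin{thm}\label{thmPhi}
Put $H=H_1(\G'\bs\sT,\Z)$. The group $\Phi_{J_0(\fp),\infty}$ is isomorphic to the cokernel of the map
$H\to\mathrm{Hom}(H,\Z)$ given by the cycle pairing. Hence its order is $\fD_{\G'\bs\sT,w}$.
\end{thm}
\begin{proof}
This case of Grothendieck's description of component groups is \cite[Cor.\ 2.11]{Gekeler}; see also
\cite[(5.7.1)]{GR}. These references work with the lattice of $\Z$-valued cuspidal harmonic cochains
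and the pairing $\sum_e f(e)g(e)/w(e)$. By \cite{GN}, the isometry $\varphi\mapsto w\varphi$ maps $H$ onto that lattice.
\end{proof}

\section{Determinant of Laplacian}

In this section $G$ is a finite graph with $n\geq2$ vertices, and we keep the notation of \S\ref{ssGraphs}.

\subsection{Diagonal perturbations}
The following inequality takes the place of a lower bound on the non-zero eigenvalues of $\Delta$.

\begin{lem}\label{lemPerturb}
For any real numbers $a_v\geq0$, $v\in V(G)$,
$$
\sum_v a_v\leq\frac{\det(\Delta+\diag(a_v))}{\tau(G)}\leq\prod_v(1+na_v).
$$
\end{lem}
\begin{proof}
Since $\det\Delta=0$, the determinant equals $\sum_{S\neq\emptyset}\det(\Delta_S)\prod_{v\in S}a_v$.
By Theorem \ref{thmKirchhoff}, all terms are non-negative, and those with $|S|=1$ give the lower bound.
Each forest counted by $\det\Delta_S$ is obtained from some spanning tree by deleting $|S|-1$ of its $n-1$ edges.
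Hence $\det\Delta_S\leq n^{|S|}\tau(G)$, which gives the upper bound.
\end{proof}

\subsection{Spanning trees and closed paths}

\begin{thm}\label{thmTrees}
Let $b\geq1$. Assume that all vertices of $G$ have degree at most $q+1$, that at most $b$ of them have
degree less than $q+1$, and that $N_k(G)\leq bq^k$ for all $k\geq1$. Then
$$
\ln\tau(G)=C_q\,n+O(b\ln(qn)).
$$
\end{thm}
\begin{proof}
Put $\eps=1/(qn^2)$ and $u=(1-\eps)/q$. Lemma \ref{lemIhara} can be written as
\begin{equation}\label{eqKey}
\det(I-uW)=u^n(1-u^2)^{m-n}\det(\Delta+\diag(a_v)),
\end{equation}
where
$$
a_v=\frac{1-u}{u}\cdot\bigl(1-(\deg(v)-1)u\bigr).
$$
The first factor of $a_v$ lies in $[1,2q]$. The second lies in $[\eps,1]$, and equals $\eps$ if
$\deg(v)=q+1$. So the ratio in Lemma \ref{lemPerturb} lies between $1/(qn)$ and $(1+2/n)^n(1+2qn)^b$, and
$$
\ln\det(\Delta+\diag(a_v))=\ln\tau(G)+O(b\ln(qn)).
$$
Next, the row sums of the non-negative matrix $uW$ are at most $qu<1$, and $0\leq\Tr(W^k)\leq N_k(G)$. Therefore
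$$
0\leq-\ln\det(I-uW)=\sum_{k\geq1}\frac{\Tr(W^k)u^k}{k}\leq b\sum_{k\geq1}\frac{(1-\eps)^k}{k}=b\ln(qn^2).
$$
Taking logarithms in \eqref{eqKey}, we obtain
$$
\ln\tau(G)=-n\ln u-(m-n)\ln(1-u^2)+O(b\ln(qn)).
$$
Replacing $u$ by $1/q$ changes the right side by $O(qn\eps)=O(1)$. Finally, summing the degrees gives
$m-n=(q-1)n/2+O(qb)$, and this error is multiplied by $\ln(1-q^{-2})=O(q^{-2})$.
\end{proof}

\section{Drinfeld graphs}

\subsection{Action on the projective line}
The group $\G$ acts transitively on the set $\p:=\p^1(A/\fp)$, which has $q^d+1$ points, and $\G'$ is the
stabilizer of $(1:0)$. Write $\G_x$ for the stabilizer of $x\in\p$. Let $K\subset\G$ be the subgroup
represented by the matrices which are scalar modulo $\fp$.

\begin{lem}\label{lemKernel}
Let $\gamma\in\G$.
\begin{enumerate}
\item[(i)] If $\gamma\notin K$, then $\gamma$ fixes at most two points of $\p$.
\item[(ii)] If $\gamma\in K$ and $\gamma\neq1$, then $\rho(v_i,\gamma v_i)\geq2(d-i)$ for all $i\geq0$.
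\end{enumerate}
\end{lem}
\begin{proof}
A non-scalar $2\times2$ matrix over the field $A/\fp$ has at most two eigenlines, which gives (i).
In (ii), one of $\gamma_{12}$, $\gamma_{21}$, $\gamma_{11}-\gamma_{22}$ is a non-zero element of $\fp$.
So some entry of $\gamma$ has degree at least $d$, and we apply \eqref{eqDist}.
\end{proof}

A vertex of $\G'\bs\sT$ has \textit{type} $i$ if it is the image of $gv_i$ for some $g\in\G$. Sending it to
the $G_i$-orbit of $x=g^{-1}(1:0)$ identifies the vertices of type $i$ with the orbits of $G_i$ on $\p$;
cf.\ \cite{GN}. In the same way, the edges between types $i$ and $i+1$ are the orbits of $G_i\cap G_{i+1}$,
and the orbit of $x$ joins $G_ix$ to $G_{i+1}x$. Since $\G_x=g^{-1}\G'g$, the weight is in both cases the order
of the stabilizer of $x$ in the finite group that acts.

Let $\cG$ be the finite subgraph of $\G'\bs\sT$ spanned by the vertices of type less than $d$.
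For $i\geq d-1$, the group $G_i=G_i\cap G_{i+1}$ has just two orbits, namely $\{(1:0)\}$ and its complement.
Hence $\G'\bs\sT$ is obtained from $\cG$ by attaching a half-line to each of the two vertices of type $d-1$.
In particular, $\cG$ is connected and has the same first homology group as $\G'\bs\sT$, so
Theorem \ref{thmPhi} gives
\begin{equation}\label{eqPhi}
\left|\Phi_{J_0(\fp),\infty}\right|=\fD_{\cG,w}.
\end{equation}

\subsection{Vertices and weights}

\begin{lem}\label{lemVertices}
The graph $\cG$ has the following properties.
\begin{enumerate}
\item[(i)] $|V(\cG)|=\dfrac{2|\fp|}{(q-1)^2(q+1)}+O(d)$.
\item[(ii)] All degrees are at most $q+1$, and at most $3d$ vertices have smaller degree.
\item[(iii)] $\prod_{e\in E(\cG)^+}w(e)\leq q^{3d^2}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $U$ be a subgroup of $G_i$ with $i<d$. By Lemma \ref{lemKernel}, $U\cap K=1$, and every non-trivial
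element of $U$ has at most two fixed points. By Burnside's lemma, $U$ has $|\p|/|U|+\theta$ orbits on $\p$, with
$0\leq\theta<2$. This proves (i), because
$$
\sum_{i=0}^{d-1}\frac1{|G_i|}=\frac{2}{(q-1)^2(q+1)}-\frac{1}{(q-1)^2q^d}.
$$
An orbit with stabilizers of order $w$ has $|U|/w$ points, so $\theta=\sum(1-1/w)$, the sum being over the
orbits. It follows that at most three orbits have $w>1$.

The edges at a vertex of $\G'\bs\sT$ are the orbits of the stabilizer of a lift on the $q+1$ edges at that lift.
So all degrees in $\cG$ are at most $q+1$, with equality at the vertices of weight $1$ and type at most $d-2$.
This leaves at most $3(d-1)+2$ vertices, which proves (ii). Likewise, at most $3(d-1)$ edges of $\cG$ have
weight greater than $1$, and each weight is at most $\max_{i\leq d-2}|G_i|\leq q^d$. This proves (iii).
\end{proof}

\subsection{Number of closed paths}

\begin{lem}\label{lemPaths}
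We have $N_k(\cG)\leq 8d\,q^k$ for all $k\geq1$.
\end{lem}
\begin{proof}
Fix $k\geq1$ and $0\leq i<d$. We show that at most $8q^k$ closed reduced paths of length $k$ start at
vertices of type $i$. Let
$$
\Sigma=\{\gamma\in\G\ |\ \rho(v_i,\gamma v_i)=k\},\qquad\text{so that}\quad|\Sigma|\leq2q^k|G_i|.
$$
Let $v$ be the image of $gv_i$, and put $x=g^{-1}(1:0)$. A closed reduced path of length $k$ at $v$ lifts to
a reduced path in $\sT$ starting at $gv_i$. The lift ends at $g\gamma v_i$ for some $\gamma\in\Sigma\cap\G_x$,
and this endpoint determines the path, since $\sT$ is a tree. Each such endpoint comes from
$|G_i\cap\G_x|=w(v)$ elements $\gamma$. So there are at most $|\Sigma\cap\G_x|/w(v)$ such paths at $v$.
Average this bound over the $|G_i|/w(v)$ points $x$ of the orbit corresponding to $v$, and sum over $v$.
The number of paths in question is then at most
\begin{equation}\label{eqCount}
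\frac1{|G_i|}\sum_{x\in\p}|\Sigma\cap\G_x|\ \leq\ \frac{2|\Sigma|}{|G_i|}+\frac{|\p|}{|G_i|}\,|\Sigma\cap K|,
\end{equation}
where the inequality is Lemma \ref{lemKernel}(i). The first term on the right is at most $4q^k$.

For the second term, put $r=d-i-1\geq0$. Since $|G_i|\geq q^{i+1}$, we have $|\p|/|G_i|\leq2q^r$.
We may assume $\Sigma\cap K\neq\emptyset$, and then $k>2r$ by Lemma \ref{lemKernel}(ii). Send
$\gamma\in\Sigma\cap K$ to the vertex at distance $k-r$ from $v_i$ on the geodesic from $v_i$ to $\gamma v_i$.
If $\gamma$ and $\gamma'$ are sent to the same vertex, then
$$
\rho(v_i,\gamma^{-1}\gamma'v_i)=\rho(\gamma v_i,\gamma'v_i)\leq2r<2(d-i),
$$
so $\gamma=\gamma'$, again by Lemma \ref{lemKernel}(ii). Hence $|\Sigma\cap K|\leq2q^{k-r}$, and the second
term in \eqref{eqCount} is also at most $4q^k$.
\end{proof}

\subsection{Component groups: Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thmMain}]
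By \eqref{eqPhi}, Lemma \ref{lemDisc} and Lemma \ref{lemVertices}(iii),
$$
\ln\left|\Phi_{J_0(\fp),\infty}\right|=\ln\tau(\cG)+O(d^2\ln q).
$$
By Lemmas \ref{lemVertices}(ii) and \ref{lemPaths}, Theorem \ref{thmTrees} applies to $\cG$ with $b=8d$.
Since $|V(\cG)|\leq d(q^d+1)$ and $C_q=O(\ln q)$, that theorem and Lemma \ref{lemVertices}(i) give
$$
\ln\tau(\cG)=C_q|V(\cG)|+O(d^2\ln q)=c(q)|\fp|+O(d^2\ln q).
$$
This proves the formula. As $C_q>\ln q$, the constant $c(q)$ is positive, and \eqref{eqPapikian} follows.
Finally,
$$
C_q=\ln q+\frac1{2q}+O(q^{-2})=\ln\left(q+\frac12\right)+O(q^{-2}),
$$
which gives \eqref{eqConstant}, even with the error $O(q^{-5})$.
\end{proof}

\end{document}
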